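\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[textwidth=160mm,textheight=235mm,centering]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title[Boundary regularity of every order]
{Boundary regularity of every order for fractional-logarithmic Laplacians, and its converse}
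\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Dirichlet problem for the operator with Fourier symbol $|\xi|^{2s}(\ln|\xi|^2)^m$, for every $s>0$ and every integer $m\geq1$. For $m=1$ and $s<1$, Chen, Chen, and Hauer found the optimal modulus of continuity of a boundary quotient $u/\Phi(\delta)$ when the right-hand side is bounded and the boundary is $C^{1,\alpha}$. We prove an estimate for all $s$ and $m$, on $C^{1,\mathrm{Dini}}$ open sets and for Lebesgue or H\"older data, which contains theirs. On smoother sets we obtain boundary expansions of every order. The quotient is then $C^1$ and its gradient has the modulus $1/\ln(1/r)$, which no choice of boundary factor can improve. We also prove a converse on every $C^{1,\alpha}$ open set. For sufficiently regular data and every $\beta>0$, a nonvanishing trace of the quotient is in the H\"older--Zygmund class $\Lambda^\beta$ if and only if the boundary is of class $\Lambda^{1+\beta}$. No maximum principle is used.
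\end{abstract}

\maketitle

\section{Introduction and main results}

Let $s>0$ and let $m\geq1$ be an integer. This paper concerns the boundary behavior of solutions to
\begin{equation}\label{eq:D}
 \cL u=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^n\setminus\Omega,
\end{equation}
where $\Omega\subset\R^n$ is a bounded $C^1$ open set and $\cL=\partial_s^m(-\Delta)^s$ has the symbol $|\xi|^{2s}(\ln|\xi|^2)^m$. Set
\[
 \cH=\Big\{v\in L^2(\R^n):\int(1+|\xi|)^{2s}\ln^m(e+|\xi|)\,|\widehat v|^2\,d\xi<\infty\Big\}.
\]
A \emph{solution} of \eqref{eq:D} is a function $u\in\cH$ that vanishes a.e.\ outside $\Omega$ and satisfies the equation in $\mathcal D'(\Omega)$. We write $\delta$ for the distance to $\partial\Omega$ and $\nu$ for the inward unit normal.

For $m=1$ and $s<1$, $\cL$ is the fractional-logarithmic Laplacian of \cite{CCH1}, and variational solutions are solutions in the above sense. In this case Chen, Chen, and Hauer \cite[Theorem~1.1]{CCH2} constructed a factor $\Phi(t)\sim t^s/\sqrt{\ln(1/t)}$ with the following property. If $\partial\Omega\in C^{1,\alpha}$ and $f\in L^\infty(\Omega)$, then $u/\Phi(\delta)$ has the modulus of continuity $r^s/\sqrt{\ln(e/r)}$ if $n=1$ or $\alpha>s$, and $r^\alpha$ otherwise. They showed that the first modulus is optimal for bounded data, and that the second is attained on a particular domain.

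This leaves open whether better data give a better quotient, how far the improvement can go, and on which domains the boundary limits it. We answer these questions for all $s$ and $m$.

\subsection{Main results}

For integers $j\geq0$ and $t\in\R$, define
\begin{equation}\label{eq:Phi}
 \Phi_j(t)=\int_{(0,1)^m}\frac{\Gamma(s+j+1)\,t_+^{s+j+|a|}}{\Gamma(s+j+1+|a|)}
 \prod_{i=1}^m\frac{da_i}{\sqrt{\sin(\pi a_i)}},\qquad |a|=a_1+\dots+a_m,
\end{equation}
and put $\Phi=\Phi_0$ and $q=u/\Phi(\delta)$. Then $\Phi_j(t)\sim t^{s+j}(\ln(1/t))^{-m/2}$ as $t\downarrow0$. For $m=1$ and $s<1$, $\Phi$ agrees near zero with the factor of \cite{CCH2}.

Fix $p\in[1,\infty]$ with $1/p<1/2+s/n$, and an integer $N\geq2$, which may be enlarged at will. A \emph{gauge} is a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$ such that $\omega(t)/t^N$ is nonincreasing and $\int_0^1\omega(t)\,dt/t<\infty$. We set
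\[
 \omega^\sharp(r)=\int_0^r\frac{\omega(t)}t\,dt+r\int_r^1\frac{\omega(t)}{t^2}\,dt,\qquad 0<r\leq1.
\]
The data are measured by their local distance to polynomials:
\begin{gather*}
 \osc(f;B_r(x))=\inf_{\deg Q\leq N}r^{-n/p}\|f-Q\|_{L^p(\Omega\cap B_r(x))},\\
 [f]_\omega=\|f\|_{L^p(\Omega)}+\sup_{x\in\overline\Omega,\ 0<r\leq1}\frac{\Phi(r)}{\omega(r)}\osc(f;B_r(x)).
\end{gather*}
We abbreviate $\cA=\|u\|_{L^1}+[f]_\omega$, and write $[f]_\beta$ when $\omega(r)=r^\beta$. For instance, $[f]_\beta$ is finite if $f\in L^p$ and $\beta\leq s-n/p$, or if $\beta>s$ and $f\in C^{\beta-s}(\overline\Omega)$.

\begin{theorem}\label{thm:quotient}
Let $\omega$ be a gauge and assume that $|\nu(z)-\nu(z')|\leq C\omega(|z-z'|)$ on $\partial\Omega$. Let $u$ solve \eqref{eq:D} with $[f]_\omega<\infty$. There are $t_0,C>0$, independent of $u$ and $f$, with the following properties.
\begin{enumerate}
\item[\textup{(i)}] \textbf{Boundary quotient.} The function $q$ extends continuously to $\overline\Omega\cap\{\delta\leq t_0\}$. On this set $|q|\leq C\cA$ and
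\[
 |q(x)-q(y)|\leq C\cA\,\omega^\sharp(|x-y|)\qquad\text{for }|x-y|\leq t_0 .
\]
\item[\textup{(ii)}] \textbf{Boundary remainder.} The trace $c=q|_{\partial\Omega}$ satisfies $|u-c(z)\Phi(\delta)|\leq C\cA\Phi(r)\omega^\sharp(r)$ in $\Omega\cap B_r(z)$ for $z\in\partial\Omega$ and $r\leq t_0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:data}
Let $\partial\Omega\in C^{1,\alpha}$ with $0<\alpha<1$. Assume that $f\in L^p(\Omega)$ and $\gamma=-n/p$, or that $f\in C^\gamma(\overline\Omega)$ and $\gamma>0$. If $0<s+\gamma<1$, then $q$ has the modulus of continuity
\[
 r^\alpha+r^{s+\gamma}(\ln(e/r))^{-m/2}.
\]
There is no $\Omega$ on which an estimate uniform over these data holds with a modulus of smaller order than the second term.
\end{corollary}

The case $m=1$, $s<1$, $\gamma=0$ is \cite[Theorem~1.1]{CCH2}; if $n=1$ or $\partial\Omega\in C^{1,1}$, take any $\alpha\in(s,1)$.

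For the fractional Laplacian, $u/\delta^s$ is smooth up to the boundary when the boundary and the data are smooth \cite{Grubb}. Our second theorem shows that this fails for $\cL$, and gives a substitute.

\begin{theorem}\label{thm:higher}
Let $\beta>1$ be a noninteger and $\partial\Omega\in C^{1+\beta}$. Let $u$ solve \eqref{eq:D} with $[f]_\beta<\infty$.
\begin{enumerate}
\item[\textup{(i)}] \textbf{Expansion of every order.} There are coefficients with $|c_{ij}(z)|\leq C\cA$ and $c_{00}=c$ such that, for $z\in\partial\Omega$ and $0<t\leq t_0$,
\[
 \Big|u(z+t\nu(z))-\sum_{i+j<\beta}c_{ij}(z)\,t^i\Phi_j(t)\Big|\leq C\cA\,t^\beta\Phi(t).
\]
\item[\textup{(ii)}] \textbf{Differentiability.} The quotient $q$ is $C^1$ on $\overline\Omega\cap\{\delta\leq t_0\}$, and
\[
 |\nabla q(x)-\nabla q(y)|\leq\frac{C\cA}{\ln(1/|x-y|)}\qquad\text{for }|x-y|\leq t_0 .
\]
\item[\textup{(iii)}] \textbf{No factor does better.} Let $\partial\Omega\in C^\infty$ and $k\in\mathbb N$. There are solutions $u_0,u_1$ with right-hand sides in $C^k(\overline\Omega)$ such that the following holds for every function $W\asymp\Phi(\delta)$ and every $z\in\partial\Omega$. At least one of $u_0/W$ and $u_1/W$ has no $C^1$ extension near $z$ whose gradient has a modulus $o(1/\ln(1/r))$.
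\end{enumerate}
\end{theorem}

The obstruction in part (iii) does not affect the trace $c$, whose regularity matches that of the normal. Let $\Lambda^\beta$ denote the H\"older--Zygmund class, which is $C^\beta$ when $\beta$ is not an integer.

\begin{theorem}\label{thm:converse}
Let $n\geq2$ and $\beta>0$, and let $u$ solve \eqref{eq:D} with $[f]_\beta<\infty$. Near $0\in\partial\Omega$ write $\Omega=\{x_n>\varphi(x')\}$, where $\nabla\varphi(0)=0$.
\begin{enumerate}
\item[\textup{(i)}] \textbf{Trace and boundary.} Suppose that $\partial\Omega\in C^{1,\alpha}$ for some $\alpha>0$. If $c(0)\neq0$, then
\[
 \varphi\in\Lambda^{1+\beta}\text{ near }0\quad\Longleftrightarrow\quad
 c(\cdot,\varphi(\cdot))\in\Lambda^\beta\text{ near }0 .
\]
The implication from left to right also holds if $c(0)=0$.
\item[\textup{(ii)}] \textbf{Necessity of $C^{1,\beta}$.} Suppose only that $\partial\Omega\in C^1$, and let $\beta<1$. If $q$ has a $C^\beta$ extension near $0$ with $q(0)\neq0$, then $\varphi\in C^{1,\beta}$ near $0$.
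\end{enumerate}
\end{theorem}

For bounded $f$, part (i) shows that a nonzero constant trace forces the boundary to be of class $\Lambda^{1+s}$. For $\alpha<s$, this extends \cite[Theorem~1.4(iii)]{CCH2} from one example to every $C^{1,\alpha}$ set that is not $\Lambda^{1+s}$. For smooth $f$, a nonzero constant trace forces a $C^\infty$ boundary. We do not decide whether regularity of the trace alone suffices in part (ii).

\subsection{Outline of the proofs}

\noindent\textbf{Proofs of Theorems \ref{thm:quotient} and \ref{thm:higher}.}
The density $(\sin\pi a)^{-1/2}$, and the total derivative behind it, were found in \cite{CCH2}. On the Fourier side they give an exact factorization of $\ln\tau^2$, which does not involve $s$ and can be raised to the power $m$. We pass to curved boundaries by expressing $\cL$ through the wave group, as in \cite{CGT}, and inserting a classical progressing wave expansion \cite[Chapter~VI]{CH}. This produces model solutions of every order on polynomial domains.

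We approximate $u$ by these models with the blow-up scheme of \cite{RS16,AR,CCH2}. Compactness comes from an energy estimate in which the model is moved vertically onto the true domain. The error is linear in the Lipschitz distance between the two boundaries, which is what allows Dini moduli.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:converse}.}
We blow up the difference between $u$ and a model, dividing by the distance between their domains. The limit behaves like $\psi(x')x_n^{s-1}+b(x')x_n^s$, where $\psi$ records the boundary and $b$ the trace, and $b=-(-\Delta_{x'})^{1/2}\psi$ modulo polynomials. This relation is used in \cite[Section~5.3]{CCH2} for the graph $-|x'|^{1+\alpha}$. We derive it for arbitrary graphs and at every order.

\subsection{Related results on boundary regularity}

For $(-\Delta)^s$ with $s<1$, H\"older continuity of $u/\delta^s$ is due to Ros-Oton and Serra \cite{RS14,RS17}. Higher regularity was obtained by Grubb \cite{Grubb}, Abatangelo and Ros-Oton \cite{AR}, and Abels and Grubb \cite{AG}. Grube and Ros-Oton \cite{GR} treat L\'evy operators with symbol comparable to $|\xi|^{2s}$ under a Dini-type condition on the boundary. For the logarithmic Laplacian, Sen \cite{Sen} proved log-H\"older continuity of the boundary quotient. None of these results applies to $\cL$.

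For the Laplacian, converse theorems go back to Kinderlehrer and Nirenberg \cite{KN} and Jerison \cite{J}. For stable operators, Barrios, Ros-Oton, and Weidner \cite{BRW} proved that a $C^{2,\alpha}$ boundary is smooth if a nontrivial nonnegative solution of the homogeneous equation has a smooth trace. They use a De Giorgi iteration for ratios of derivatives, and our argument is different.

\medskip
Section \ref{sec:local} contains the local estimates, and Section \ref{sec:factor} constructs the models. Section \ref{sec:quot} proves Theorem \ref{thm:quotient} and Theorem \ref{thm:higher}(i)--(ii). The remaining statements are proved in Section \ref{sec:sharp}.

\section{Rescaled operators and local estimates}\label{sec:local}

We fix integers $K>N+s+m+1$, $l_0>n+2s$ and $J\geq K+n+2s+3$. Balls in $\R^{n-1}$ are denoted by $B'_r$, and $\R^0=\{0\}$. For a function or a measure $v$ we put
\[
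 \|v\|_*=\int(1+|x|)^{-n-K}\,|v| .
\]

\subsection{Dilation and an energy estimate}

For $0<r\leq1/e$, let $\cL_r$ have the symbol $\sigma_r(\xi)=|\xi|^{2s}(1+\ln|\xi|/\ln(1/r))^m$. Then
\begin{equation}\label{eq:dil}
 \cL_r[v(r\,\cdot)]=\lambda_r(\cL v)(r\,\cdot),\qquad\lambda_r=r^{2s}(2\ln(1/r))^{-m},
\end{equation}
and
\begin{equation}\label{eq:binom}
 \cL_r=\sum_{i=0}^m\binom mi(2\ln(1/r))^{-i}\partial_s^i(-\Delta)^s .
\end{equation}
All constants in this section are independent of $r$. Away from the origin, the kernel of $(-\Delta)^s$ is $|x|^{-n-2s}$ times a smooth function of $s>0$. Hence the $l$th derivatives of the kernel of $\cL_r$ are bounded by $C_l|x|^{-n-2s-l}(1+|\ln|x||)^m$. In particular,
\begin{equation}\label{eq:far}
 \|\nabla^K\cL_rv\|_{L^\infty(B_3)}\leq C\|v\|_*\qquad\text{if }v\in L^1\text{ vanishes in }B_4 .
\end{equation}
If $\theta$ is supported in a ball of radius $t$ and $|\nabla^l\theta|\leq t^{-l}$ for $l\leq l_0$, Fourier inversion gives
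\begin{equation}\label{eq:near}
 |\cL_r\theta|\leq Ct^{-2s}(1+|\ln t|)^m .
\end{equation}
We fix $\chi\in C_c^\infty(B_5)$ with $\chi=1$ on $B_4$, and $\eta_0\in C_c^\infty(B_{3/2})$ with $\eta_0=1$ on $B_1$.

\begin{lemma}\label{lem:energy}
Let $\varphi(0)=0$ and $|\nabla\varphi|\leq3$, and set $h=x_n-\varphi(x')$ and $D=B_2\cap\{h>0\}$. Suppose that $v\in\cH\cap L^1$ vanishes in $B_2\setminus D$, and that $\cL_rv=Q+f_1+f_2$ in $D$, where $Q$ is a polynomial of degree less than $K$. Then
\[
 \|\eta_0v\|_{H^s}\leq C\cM,\qquad \cM=\|v\|_{L^1}+\|f_1\|_{L^p(D)}+\|h^sf_2\|_{L^2(D)} .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: The right-hand side.}
Test functions supported in $B_{1/8}(e_n)\subset\{h\geq1/2\}$ show that the coefficients of $Q$ are at most $C\cM$. The Riemann--Liouville integral satisfies $\|t^{-s}I^sg\|_{L^2(0,\infty)}\leq C\|g\|_{L^2(0,\infty)}$ for all $s>0$ \cite[Theorem~329]{HLP}. Applying this on vertical lines gives
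\begin{equation}\label{eq:hardy}
 \|h^{-s}\theta\|_{L^2}\leq C\|\theta\|_{H^s},\qquad\theta\in C_c^\infty(\{h>0\}).
\end{equation}
With the Sobolev inequality, it follows that $|\langle\cL_rv,\theta\rangle|\leq C\cM\|\theta\|_{H^s}$ for $\theta\in C_c^\infty(D)$. By upward translation and mollification, this bound extends to $\theta=\eta^2v$ for $\eta\in C_c^\infty(B_2)$.

\step{Step 2: Iteration.}
For $i\geq1$ choose $\eta_i\in C_c^\infty(B_{2-2^{-i-1}})$ with $|\nabla^l\eta_i|\leq C_l2^{il}$, equal to one within distance $2^{-i-2}$ of $\supp\eta_{i-1}$. Put $Y_i=\|\eta_iv\|_{H^s}$. We have
\begin{equation}\label{eq:comm}
 \cL_r(\eta_iv)=\eta_i\cL_rv+[\cL_r,\eta_i](\eta_{i+1}v)-\eta_i\cL_r((1-\eta_{i+1})v).
\end{equation}
With $\langle\xi\rangle=1+|\xi|$, the symbol satisfies
\[
 |\sigma_r(\xi)-\sigma_r(\zeta)|\leq C\langle\xi-\zeta\rangle^{2s+2}\langle\zeta\rangle^{2s-1/2}.
\]
This follows from the mean value theorem if $|\zeta|\geq2\max\{1,|\xi-\zeta|\}$, and from the size of $\sigma_r$ otherwise. By Young's inequality, the commutator maps $H^{s-1/2}$ to $H^{-s}$ with norm at most $Cb^i$, for some $b=b(n,s)$.

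Now pair \eqref{eq:comm} with $\eta_iv$. We have $\sigma_r\geq|\xi|^{2s}$ for $|\xi|\geq1$ and $|\sigma_r|\leq C$ for $|\xi|\leq1$. Using Step~1 and the kernel bound, and increasing $b$, we obtain
\[
 Y_i\leq Cb^i\big(\cM+\|\eta_{i+1}v\|_{H^{s-1/2}}\big).
\]
For $\lambda\geq1$ one has $\|w\|_{H^{s-1/2}}\leq\lambda^{-1/2}\|w\|_{H^s}+C\lambda^{s+n/2}\|w\|_{L^1}$. Thus $Y_i\leq\vartheta Y_{i+1}+C_\vartheta b_1^i\cM$ for every $\vartheta\in(0,1)$, with $b_1$ independent of $\vartheta$. Since $Y_i\leq C2^{il_0}\|v\|_{H^s}$, iteration with a small $\vartheta$ gives $Y_0\leq C\cM$.
\end{proof}

\subsection{Comparison of two domains}

The next lemma compares a solution above a Lipschitz graph with a regular solution above a nearby graph.

\begin{lemma}\label{lem:compare}
Let $\varphi$ and $P$ be Lipschitz on $B_8'$ and vanish at $0$. Assume that $|\nabla P|\leq2$ and $|\nabla(\varphi-P)|\leq\mu$, where $\mu$ is small depending on $n$. Set $h=x_n-\varphi(x')$ and $h^*=x_n-P(x')$. Suppose that:
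\begin{enumerate}
\item[\textup{(a)}] $u\in\cH\cap L^1$ vanishes in $B_8\cap\{h<0\}$, and $\cL_ru=Q+f$ in $B_2\cap\{h>0\}$ with $\deg Q<K$.
\item[\textup{(b)}] $U\in L^1$ vanishes in $B_8\cap\{h^*\leq0\}$, and $\|U\|_*\leq\kappa$. In $B_8\cap\{h^*>0\}$ it is smooth, with $|\nabla^lU|\leq\kappa(h^*)^{s-l}$ for $l\leq l_0+1$. Moreover, $\cL_rU=F$ in $B_3\cap\{h^*>0\}$ with $F\in C^K(B_3)$.
\end{enumerate}
Then there is $v$, supported in $B_2\cap\{h\geq0\}$, with $\|u-U-v\|_{L^1(B_1)}\leq C\mu\kappa$ and
\[
 \|v\|_{H^s}\leq C\big(\|u-U\|_*+\|f\|_{L^p}+\|\nabla^KF\|_{L^\infty}+\mu\kappa\big).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Moving $U$.}
Let $\psi$ be the Whitney extension \cite[Chapter~VI]{Stein} of the function $(x',\varphi(x'))\mapsto(\varphi-P)(x')$, $|x'|\leq7$. Then $|\psi|+|\nabla\psi|\leq C\mu$ in $\R^n$, and $|\nabla^l\psi|\leq C_l\mu|h|^{1-l}$ in $B_7$ for $l\geq1$. The map $\Psi(y)=y-\psi(y)e_n$ is bi-Lipschitz, and $|h^*\circ\Psi-h|\leq C\mu|h|$ in $B_7$.

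Put $U_1=\chi U$ and $V=U_1\circ\Psi$. Then $V$ is supported in $B_6\cap\{h\geq0\}$, and $|\nabla^lV|\leq C\kappa h^{s-l}$ for $l\leq l_0$. Also,
\[
 \|V-U_1\|_{L^1}\leq C\mu\|\nabla U_1\|_{L^1}\leq C\mu\kappa .
\]
A Whitney partition of unity splits $V$ into pieces $V_i$ supported where $h\asymp2^{-i}$, with $\|V_i\|_{H^l}\leq C\kappa2^{-i(s+1/2-l)}$ for $l\leq l_0$. By interpolation, $V\in H^{s+1/4}\subset\cH$.

\step{Step 2: The image of $V$.}
The function $F_1=F-\cL_r((1-\chi)U)$ equals $\cL_rU_1$ in $B_3\cap\{h^*>0\}$, so $|F_1|\leq C\kappa$ on $B_{1/8}(e_n)$. Together with \eqref{eq:far}, this gives $\|F_1\|_{C^1(B_3)}\leq C(\kappa+\|\nabla^KF\|_{L^\infty})$.

Fix $x\in B_2$ with $t=h(x)>0$. We compare $V$ with a translate of $U_1$ by setting
\[
 E(y)=V(y)-U_1(y-\psi(x)e_n)=(\psi(x)-\psi(y))\int_0^1\partial_nU_1(\Psi_\vartheta y)\,d\vartheta,
\]
where $\Psi_\vartheta y=y-(\vartheta\psi(y)+(1-\vartheta)\psi(x))e_n$. Each $\Psi_\vartheta$ is bi-Lipschitz with constant at most $2$ and sends $x$ to $\Psi x$. The chain rule gives $|\nabla^lE|\leq C\mu\kappa t^{s-l}$ in $B_{t/20}(x)$ for $l\leq l_0$. For $R\geq t/40$,
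\[
 \int_{B_R(x)}|E|\leq C\mu R\int_{B_{2R}(\Psi x)}|\nabla U_1|\leq C\mu\kappa R^{n+s}.
\]
We use \eqref{eq:near} near $x$ and the kernel bound on dyadic annuli. Since $\cL_r$ commutes with translations,
\[
 |\cL_rV(x)-F_1(\Psi x)|=|\cL_rE(x)|\leq C\mu\kappa t^{-s}(1+|\ln t|)^m .
\]
Therefore $|\cL_rV-F_1|\leq C\mu\kappa h^{-s-1/4}+C\|\nabla^KF\|_{L^\infty}$ in $B_2\cap\{h>0\}$. In the same set,
\[
 \cL_r(\chi u-V)=Q+f-F-\cL_r((1-\chi)(u-U))-(\cL_rV-F_1).
\]
We subtract from the third and fourth terms their Taylor polynomials of degree $K-1$, and use \eqref{eq:far}. Lemma \ref{lem:energy} then proves the assertion with $v=\eta_0(\chi u-V)$.
\end{proof}

\subsection{Uniform interior estimates}

\begin{lemma}\label{lem:interior}
Let $\omega$ be a gauge with $\omega(1)=1$. Suppose that $w\in L^1$, $\|w\|_*\leq1$ and $\cL_rw=F$ in $B_2$, where
\[
 \inf_{\deg Q<K}\fint_{B_\tau(y)}|F-Q|\leq\tau^{-2s}\omega(\tau)\qquad\text{whenever }B_\tau(y)\subset B_2 .
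\]
Then $w=\sum_\tau w_\tau$ in $B_1$, with $\tau=1,\frac12,\frac14,\dots$ and $|\nabla^lw_\tau|\leq C\tau^{-l}\omega(\tau)$ in $B_1$ for $l\leq2$.
\end{lemma}

\begin{proof}
By \eqref{eq:far} and $\omega(\tau)\geq\tau^N$ for $\tau\le1$, we may replace $w$ by $\chi w$ at the cost of a constant. Then $\|w\|_{L^1}\leq C$. Testing the equation bounds the best polynomial on $B_2$, so $\|F\|_{L^1(B_2)}\leq C$.

Take a Littlewood--Paley decomposition $w=w_1+\sum_{\tau<1}\vartheta(\tau D)w$, where $\vartheta$ is supported in $\{1/2\leq|\xi|\leq2\}$. The bound for $w_1$ is immediate. For $\tau<1$ we have $w_\tau=G_\tau*\cL_rw$ with $\widehat G_\tau=\vartheta(\tau\xi)/\sigma_r(\xi)$. All moments of $G_\tau$ vanish, and for every $M$
\[
 |\nabla^lG_\tau(y)|\leq C_{l,M}\tau^{2s-n-l}(1+|y|/\tau)^{-M}.
\]
Let $x\in B_1$, and let $Q$ be the best polynomial on $B_\tau(x)$. Comparing best polynomials at consecutive dyadic radii gives
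\[
 \fint_{B_{T\tau}(x)}|F-Q|\leq CT^K\tau^{-2s}\omega(\tau),\qquad1\leq T\leq1/\tau .
\]
In particular, the coefficients of $Q$ are $O(\tau^{-K-2s})$. Let $\eta=\eta_0(2(\cdot-x))$ and $G=\nabla^lG_\tau(x-\cdot)$. Then
\[
 \nabla^lw_\tau(x)=\int\eta G(F-Q)-\int(1-\eta)GQ+\int w\,\cL_r((1-\eta)G).
\]
The first term is at most $C\tau^{-l}\omega(\tau)$ in absolute value. The others are $O(\tau^M)$ for every $M$.
\end{proof}

\section{The boundary factors and their operator images}\label{sec:factor}

\subsection{The one-dimensional factors}

For $t>0$ and $T\geq1$, formula \eqref{eq:Phi} gives $\Phi_{j+1}'=(s+j+1)\Phi_j$ and
\begin{equation}\label{eq:Phibounds}
 \Phi_j(t)\leq t^j\Phi(t),\qquad|\Phi_j^{(l)}(t)|\leq Ct^{-l}\Phi_j(t),\qquad T^s\leq\frac{\Phi(Tt)}{\Phi(t)}\leq T^{s+m}.
\end{equation}
The function $R(t)=t\Phi(t)-\Phi_1(t)$ is obtained by inserting the factor $|a|/(s+1+|a|)$ in the integral for $t\Phi(t)$. Hence $|R^{(l)}(t)|\leq Ct^{-l}R(t)$. Substituting $a=b/\ln(1/t)$ in the integrals gives, as $t\downarrow0$,
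\begin{equation}\label{eq:asym}
 \Phi_j(t)\sim\frac{t^{s+j}}{(\ln(1/t))^{m/2}},\qquad
 \frac{R(t)}{\Phi(t)}\sim\frac{m}{2(s+1)}\,\frac t{\ln(1/t)} .
\end{equation}
In particular, $\lambda_r\asymp\Phi(r)^2$. The rescaled factors $\Phi_j^r(t)=r^{-j}\Phi_j(rt)/\Phi(r)$ satisfy the same recursion as the $\Phi_j$, and
\begin{equation}\label{eq:Phir}
 |(\Phi_j^r)^{(l)}(t)|\leq Ct^{s+j-l}(1+t^m),\qquad t>0 .
\end{equation}
As $r\downarrow0$ they converge to $t_+^{s+j}$, locally uniformly in $\R$ and in $C^\infty_{\rm loc}((0,\infty))$.

We write $\chi_+^b=t_+^b/\Gamma(b+1)$, continued analytically in $b$ as a distribution. If $l>s+j+m+1$, the distribution $\Phi_j^{(l)}$ is integrable outside a compact set, so $\cL$ can be applied to it.

\begin{lemma}\label{lem:1d}
Let $n=1$ and $l>s+j+m+1$. Then $\cL\Phi_j^{(l)}=0$ in $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $M(z)=\int_0^1e^{-az}(\sin\pi a)^{-1/2}\,da$. For $z\in\mathbb C$,
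\[
 (2z+i\pi)M(z+i\pi)-(2z-i\pi)M(z-i\pi)=4i\int_0^1\partial_a\big(e^{-az}\sqrt{\sin\pi a}\big)\,da=0 .
\]
Denote the entire function $(2z\pm i\pi)M(z\pm i\pi)$ by $\widetilde M(z)$. If $\pm\tau>0$ and $z=\ln(-i\tau)$, then $\ln(i\tau)=z\pm i\pi$ and $\ln\tau^2=2z\pm i\pi$. Thus
\[
 \ln\tau^2\cdot M(\ln(i\tau))=\widetilde M(\ln(-i\tau)),\qquad\tau\in\R\setminus\{0\}.
\]
With the convention $\widehat v(\tau)=\int e^{-it\tau}v\,dt$, the transform of $\partial^l\chi_+^b$ is $(i\tau)^{l-b-1}$. Hence the transform of $\Phi_j^{(l)}$ is a multiple of $(i\tau)^{l-s-j-1}M(\ln(i\tau))^m$. Since $|\tau|^{2s}=(i\tau)^s(-i\tau)^s$, that of $\cL\Phi_j^{(l)}$ is a multiple of
\[
 (i\tau)^{l-j-1}(-i\tau)^s\,\widetilde M(\ln(-i\tau))^m .
\]
This function is holomorphic for $\operatorname{Im}\tau>0$. It is continuous up to the real axis and of polynomial growth, because $|\widetilde M(z)|\leq C(1+|z|)(1+e^{-\operatorname{Re}z})$. By the Paley--Wiener theorem, $\cL\Phi_j^{(l)}$ is supported in $(-\infty,0]$.
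\end{proof}

\subsection{Curved boundaries}

Given a smooth function $d$ with $|\nabla d|=1$, consider the transport equations
\begin{equation}\label{eq:transport}
 (s+j)(2\nabla d\cdot\nabla A_j+A_j\Delta d)+\Delta A_{j-1}=0,\qquad0\leq j\leq J,\quad A_{-1}=0 .
\end{equation}
Fix $\zeta\in C_c^\infty(B_9)$ with $\zeta=1$ on $B_8$.

\begin{lemma}\label{lem:wave}
Let $d$ and $A_j$ be smooth on $\overline B_{10}$, with $|\nabla d|=1$ and $d(0)=0$, and assume \eqref{eq:transport}. Let $U=\zeta\sum_{j\leq J}A_j\Phi_j^r(d)$. Then $\cL_rU=F$ in $B_4\cap\{d>0\}$, where
\[
 \|F\|_{C^K(B_4)}\leq C\sum_j\|A_j\|_{C^{J+2}} .
\]
The constant is independent of $r\leq1/e$ and depends on $d$ only through $\|d\|_{C^J}$.
\end{lemma}

\begin{proof}
\textbf{Step 1: The kernel.}
Let $k$ be the kernel of $\cL_r$ in dimension one. Using an even cutoff, write $k=k_0+k_1$, where $k_0$ is supported in $(-1,1)$ and $k_1$ vanishes near zero. Uniformly in $r$, the distribution $k_0$ has order at most $2s+2$, and all derivatives of $k_1$ are bounded and integrable. We have
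\begin{equation}\label{eq:cos}
 \cL_rU=\big\langle k_0(t),\cos(t|D|)U\big\rangle+\widehat k_1(|D|)U .
\end{equation}
The last term is bounded in $C^K$ by $C\|U\|_{L^1}$, since $\widehat k_1$ decreases rapidly.

For large $l$, Lemma \ref{lem:1d} and \eqref{eq:dil} give $(k_0*\Phi_j^r)^{(l)}=-k_1*(\Phi_j^r)^{(l)}$ in $(0,\infty)$. The right-hand side is bounded, by \eqref{eq:Phir}. The lower derivatives of $k_0*\Phi_j^r$ are bounded at $t=2$. Hence $k_0*\Phi_j^r$ agrees on $(0,10]$ with a function $F_j$ that is bounded in $C^K([-10,10])$.

\step{Step 2: The wave.}
Set $W(x,t)=\frac12\sum_jA_j[\Phi_j^r(d+t)+\Phi_j^r(d-t)]$. By \eqref{eq:transport},
\[
 (\Delta-\partial_t^2)W=S:=\tfrac12\Delta A_J\,[\Phi_J^r(d+t)+\Phi_J^r(d-t)]\in C^J .
\]
To justify this in distributions, mollify all the $\Phi_j^r$, which preserves their recursion. Let $Z$ solve $(\Delta-\partial_t^2)Z=\zeta S$ with zero Cauchy data. Energy estimates and the Sobolev embedding bound $Z$ in $C^{J-n-1}$ for $|t|\leq2$.

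The function $W-Z-\cos(t|D|)U$ solves the wave equation in $B_8\times(-2,2)$. It is continuous in $t$ with values in $L^2(B_8)$, even in $t$, and zero at $t=0$. By mollification in $x$ and finite propagation speed, it vanishes in $B_5\times(-2,2)$. Thus \eqref{eq:cos} gives the assertion with
\[
 F=\sum_jA_jF_j(d)-\langle k_0(t),Z(\cdot,t)\rangle+\widehat k_1(|D|)U .\qedhere
\]
\end{proof}

\subsection{Model solutions}

A polynomial $P$ on $\R^{n-1}$ of degree at most $N+1$ is \emph{$\rho$-admissible} if
\[
 P(0)=0,\qquad|\nabla P(0)|\leq1,\qquad\rho^{|\gamma|-1}|\partial^\gamma P(0)|\leq\epsilon_0\quad\text{for }|\gamma|\geq2 ,
\]
where $\epsilon_0$ is a small constant. It is then $t$-admissible for $t\leq\rho$. Let $\cG$ be the space of tuples $g=(g_0,\dots,g_N)$ of polynomials on $\R^{n-1}$ with $\deg g_j\leq N-j$. We put $g_j=0$ for $j>N$, $\one=(1,0,\dots,0)$, and
\[
 |g|_t=\sum_{j,\gamma}t^{j+|\gamma|}|\partial^\gamma g_j(0)| .
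\]

If $P$ is $\rho$-admissible, normal coordinates for its graph cover $\overline B_{10\rho}$. The signed distance $d\asymp x_n-P(x')$ is smooth there. The equations \eqref{eq:transport} are linear ODEs along the normals, and we solve them with $A_j(x',P(x'))=g_j(x')$. Define
\[
 U_{P,g}=\sum_{j\leq J}A_j\Phi_j(d),\qquad\overline U_{P,g}=\zeta(\cdot/\rho)\,U_{P,g}.
\]
The construction is linear in $g$ and commutes with translations. The functions $d$ and $A_j$ depend smoothly on the coefficients of $P$, including a small constant term. If $P$ is affine, then $U_{P,\one}=\Phi(d)$. For $t\leq\rho$,
\begin{equation}\label{eq:scale}
 U_{P,g}(tx)=\Phi(t)\sum_j\widetilde A_j(x)\,\Phi_j^t(\widetilde d(x)),
\end{equation}
where $\widetilde d$ and $\widetilde A_j$ belong to the $1$-admissible polynomial $P(t\,\cdot)/t$ and the data $\widetilde g_j=t^jg_j(t\,\cdot)$. Note that $|\widetilde g|_1=|g|_t$.

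\begin{lemma}\label{lem:model}
Let $\epsilon_0$ and $\rho_0$ be small, let $t\leq\rho\leq\rho_0$, and let $P$ be $\rho$-admissible.
\begin{enumerate}
\item[\textup{(i)}] We have $|\nabla^lU_{P,g}|\leq C_l|g|_t\Phi(d)d^{-l}$ in $B_{9t}\cap\{d>0\}$, and $\fint_{B_t}|U_{P,g}|\asymp|g|_t\Phi(t)$.
\item[\textup{(ii)}] We have $\cL\overline U_{P,g}=F$ in $B_{4\rho}\cap\{d>0\}$, with $|\nabla^KF|\leq C|g|_\rho\rho^{-K}/\Phi(\rho)$ in $B_{4\rho}$.
\item[\textup{(iii)}] Consider a sequence along which $t/\rho\to0$ and the normals to the graphs of $P$ at $0$ converge to $\nu$. For each polynomial $\Pi$ on $\R^n$ of degree at most $N$, there are data $g$ with $U_{P,g}(t\,\cdot)/\Phi(t)\to\Pi(x)(x\cdot\nu)_+^s$ uniformly in $B_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bounds in (i) follow from \eqref{eq:scale} and \eqref{eq:Phibounds}. Part (ii) follows from Lemma \ref{lem:wave} and \eqref{eq:dil}.

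If $P$ is linear, induction shows that $A_j$ is a polynomial of degree at most $N-j$, and is zero for $j>N$. The map $g\mapsto\sum_jA_jd^j$ is injective, as one sees from the first nonzero $g_j$. Counting dimensions, it is a bijection from $\cG$ onto the polynomials of degree at most $N$ on $\R^n$. Since $\Phi_j^t(\tau)\to\tau_+^{s+j}$, part (iii) follows from \eqref{eq:scale}. So does the lower bound in (i), by compactness, if $\epsilon_0$ and $\rho_0$ are small.
\end{proof}

\section{Boundary quotients and expansions}\label{sec:quot}

\subsection{A half-space Liouville theorem}

Let $\HH$ be an open half-space. We consider signed Radon measures $w$ supported in $\overline\HH$ such that $\|w\|_*<\infty$ and
\begin{equation}\label{eq:limit}
 \langle w,(-\Delta)^s\partial^\gamma\theta\rangle=0\qquad\text{for }\theta\in C_c^\infty(\HH),\ |\gamma|=K .
\end{equation}
In coordinates where $\HH=\{x_n>0\}$, we say that a measure has \emph{boundary order} $e$ if, for some $C$ and $M$, its total variation in $B_T\cap\{|x_n|<t\}$ is at most $CT^Mt^e$ for $t\leq1\leq T$.

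For $s<1$, part (i) of the next lemma is a version of \cite[Theorem~3.10]{AR}. We use the Wiener--Hopf factorization, as in \cite{Grubb,GR}.

\begin{lemma}\label{lem:liouville}
Let $w$ be as above, with $\HH=\{x_n>0\}$.
\begin{enumerate}
\item[\textup{(i)}] If $w$ has boundary order $s+\frac12$, then $w=\Pi(x)(x_n)_+^s$ for a polynomial $\Pi$.
\item[\textup{(ii)}] Let $\psi$ be continuous and of polynomial growth, and let $b$ be a polynomial. If the measure $w-\psi(x')(x_n)_+^{s-1}-b(x')(x_n)_+^s$ has a boundary order $e>s+1$, then $\psi$ is a polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: Nonzero tangential frequencies.}
By density, \eqref{eq:limit} holds for Schwartz functions supported in $\overline\HH$. Let $\widehat\vartheta\in C_c^\infty(\R^{n-1}\setminus\{0\})$, and indicate convolution with $\vartheta$ in $x'$ by a subscript. We can write $\vartheta=\Delta_{x'}^K\vartheta_1$ with $\vartheta_1$ of the same type, so $(-\Delta)^sw_\vartheta=0$ in $\HH$.

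On tempered distributions with tangential spectrum in $\supp\widehat\vartheta$, the multipliers $\Xi_\pm^a=(|\xi'|\pm i\xi_n)^a$ are defined for all real $a$. The kernel of $\Xi_+^a$ is $\chi_+^{-a-1}(x_n)e^{-x_n|\xi'|}$, and $\Xi_\pm^a$ preserves support in $\{\pm x_n\geq0\}$. Thus $\Xi_+^sw_\vartheta=\Xi_-^{-s}(-\Delta)^sw_\vartheta$ is supported in $\{x_n=0\}$. Since $\partial_n=\Xi_+^1-|D'|$, it is a finite sum $\sum_l\Xi_+^l(h_l\otimes\delta_{x_n=0})$ with band-limited $h_l$. Therefore
\[
 w_\vartheta=\sum_{l\geq0}\chi_+^{s-1-l}(x_n)\,e^{-x_n|D'|}h_l(x').
\]
Fix $x'$ and test in $x_n$ with $t^{-1}\theta(x_n/t)$, where $\theta\in C_c^\infty((-1,1))$ and $t\downarrow0$. The $l$th term gives
\[
 t^{s-1-l}\big(h_l(x')\langle\chi_+^{s-1-l},\theta\rangle+O(t)\big),
\]
whereas a measure of boundary order $e$ contributes $O(t^{e-1})$. We compare powers of $t$, starting from the largest $l$.

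In case (ii) we find $h_l=0$ for $l\geq1$, then $h_0=\Gamma(s)\psi_\vartheta$, and at the next order $-|D'|\psi_\vartheta=b_\vartheta=0$. So $\widehat\psi$ is supported at the origin, which proves (ii). In case (i) all the $h_l$ vanish. Hence $\widehat w$ is supported in $\{\xi'=0\}$, and $w=\sum_{|\gamma|\leq M}(x')^\gamma w_\gamma(x_n)$ for some $M$. The $w_\gamma$ are measures of polynomial growth on $[0,\infty)$, of boundary order $s+\frac12$.

\step{Step 2: The zero frequency.}
Take a large $a\in s+\mathbb N$, and put
\[
 \mathcal Q=\sum_{i=0}^M\binom{a+M}i(-\Delta_{x'})^i(-\partial_n^2)^{M-i}.
\]
The symbols of $(-\Delta)^{a+M}$ and $|D_n|^{2a}\mathcal Q$ agree to order $2M$ at $\xi'=0$, so these operators act in the same way on $w$. By \eqref{eq:limit}, each coefficient $v(x_n)$ of $\mathcal Qw$ satisfies $|D|^{2a}v=0$ in $(0,\infty)$.

Let $l\geq2a$ be an integer. Then $(-i\tau)^{l-a}|\tau|^{2a}=(-1)^l(i\tau)^{a+l}$. For large $a$ all these multipliers are smooth enough to act on $\widehat v$, and the kernel of $(-i\tau)^{l-a}$ is supported in $(-\infty,0]$. It follows that $\chi_+^{-a-l-1}*v$ is supported in $(-\infty,0]$, and hence at the origin. Convolving with $\chi_+^{a+l-1}$, we see that $v$ lies in the span $\mathcal X$ of the distributions $\chi_+^{s+j}$, $j\in\mathbb Z$.

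The space $\mathcal X$ is stable under differentiation and under integration from $-\infty$, and $\mathcal Q-(-\partial_n^2)^M$ lowers the degree in $x'$. Descending induction on $|\gamma|$ therefore gives $w_\gamma\in\mathcal X$. The test used in Step~1 excludes the terms with $j<0$.
\end{proof}

\subsection{Approximation by model solutions}

A \emph{configuration} at scale $\rho\leq\rho_0$ consists of a $\rho$-admissible $P$, a Lipschitz function $\varphi$ with $\varphi(0)=0$, and $u\in\cH\cap L^1$, such that
\[
 \cL u=f\text{ in }B_\rho\cap\{x_n>\varphi\},\qquad u=0\text{ in }B_\rho\cap\{x_n<\varphi\},\qquad\|u(\rho\,\cdot)\|_*\leq\Phi(\rho).
\]
We put $\mathcal O(t)=\Phi(t)\osc(f;B_t)$, where the oscillation is taken over $\{x_n>\varphi\}$. When we deal with sequences, we usually omit the index.

\begin{lemma}\label{lem:blowup}
Consider a configuration, $g\in\cG$, $r\leq\rho$ and $\eps\geq(r/\rho)^N$, such that
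\begin{equation}\label{eq:growth}
 \fint_{B_t}|u-U_{P,g}|\leq C\eps\,\Phi(t)(t/r)^N\ln(2t/r)\qquad\text{for }r\leq t\leq\rho .
\end{equation}
With $F$ as in Lemma \ref{lem:model}\textup{(ii)}, set
\[
 \widetilde w=\frac{(u-\overline U_{P,g})(r\,\cdot)}{\eps\Phi(r)},\qquad\widetilde F=\frac{\lambda_rF(r\,\cdot)}{\eps\Phi(r)} .
\]
\begin{enumerate}
\item[\textup{(i)}] We have $|g|_\rho\leq C\eps(\rho/r)^N\ln(2\rho/r)$, $\|\widetilde w\|_*\leq C$ and $|\nabla^K\widetilde F|\leq Cr/\rho$.
\item[\textup{(ii)}] Consider a sequence along which $r/\rho\to0$ and $\mathcal O(Tr)=o(\eps)$ for each $T$. Suppose that $\varphi(r\,\cdot)/r$ and $P(r\,\cdot)/r$ converge locally uniformly to the same linear function, with epigraph $\HH$. Then every weak-$*$ limit $w$ of $\widetilde w$ is supported in $\overline\HH$, has $\|w\|_*<\infty$, and satisfies \eqref{eq:limit}.
\end{enumerate}
\end{lemma}

\begin{proof}
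The bound for $|g|_\rho$ follows from \eqref{eq:growth} at $t=\rho$ and Lemma \ref{lem:model}(i). It implies the bound for $\widetilde F$. Next we use \eqref{eq:growth} and \eqref{eq:Phibounds} on dyadic annuli in $B_{\rho/r}$, and the bounds for $\|u(\rho\,\cdot)\|_*$ and $|g|_\rho$ outside that ball. This gives
\begin{equation}\label{eq:tail}
 \int_{|x|>T}|\widetilde w|\,(1+|x|)^{-n-K}\leq CT^{N+s+m-K}\ln(2T)\leq C/T,\qquad1\leq T\leq\rho/r,
\end{equation}
and proves (i).

Let $\theta$ and $\gamma$ be as in \eqref{eq:limit}. Since $\partial^\gamma\theta$ annihilates polynomials of degree less than $K$, the equations for $u$ and $\overline U_{P,g}$ give $\langle\widetilde w,\cL_r\partial^\gamma\theta\rangle\to0$. By \eqref{eq:binom},
\[
 |(-\Delta)^s\partial^\gamma\theta|+\ln(1/r)\,|(\cL_r-(-\Delta)^s)\partial^\gamma\theta|\leq C(1+|x|)^{-n-K}.
\]
Together with \eqref{eq:tail}, this allows us to pass to the limit.
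\end{proof}

The next proposition is the main estimate. Its uniformity in $\rho$, $P$ and $\omega$ is needed in Section \ref{sec:sharp}.

\begin{proposition}\label{prop:main}
Let $\omega_*$ be a gauge. Consider a configuration and a gauge $\omega$ such that, for $0<t\leq\rho$,
\[
 (t/\rho)^N\leq\omega(t)\leq\omega_*(t/\rho),\qquad\|\nabla(\varphi-P)\|_{L^\infty(B_t')}+\mathcal O(t)\leq\omega(t).
\]
Then there are $g^t\in\cG$ such that $|g^\rho|_\rho\leq C$ and
\begin{equation}\label{eq:excess}
 \fint_{B_t}|u-U_{P,g^t}|\leq C\Phi(t)\omega(t),\qquad0<t\leq\rho .
\end{equation}
For each $r\leq\rho$, estimate \eqref{eq:growth} holds with $g=g^r$ and $\eps=\omega(r)$. The limit $c=\lim_{t\to0}g_0^t(0)$ exists, and for $g\in\cG$ and $t\leq r\leq\rho$,
\begin{equation}\label{eq:coef}
\begin{gathered}
 |c-g_0^r(0)|\leq C\int_0^r\omega(\tau)\frac{d\tau}\tau,\\
 |g^t-g-(c-g_0(0))\one|_t\leq\frac tr|g^r-g|_r+C\int_0^r\min\Big\{1,\frac t\tau\Big\}\omega(\tau)\frac{d\tau}\tau .
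\end{gathered}
\end{equation}
The constants depend only on $n,s,m,p,N$ and $\omega_*$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Coefficients.}
Let $g^t$ minimize $\Phi(t)^{-1}\fint_{B_t}|u-U_{P,g}|$, and call the minimum $E(t)$. Lemma \ref{lem:model}(i) gives
\begin{equation}\label{eq:adj}
 E(t)+|g^t|_t\leq C(\rho/t)^{n+s+m},\qquad|g^t-g^{t'}|_t\leq C(E(t)+E(t'))\quad(t\leq t'\leq2t).
\end{equation}
Suppose that $E\leq2\Theta\omega$ on $[r,\rho]$. We sum over dyadic radii $\tau\in[r,t]$, using $|\cdot|_t\leq(t/\tau)^N|\cdot|_\tau$ and $\omega(\tau)\leq(\tau/r)^N\omega(r)$. This gives \eqref{eq:growth} with $g=g^r$ and $\eps=\Theta\omega(r)$.

If $g_0(0)=0$ and $t\leq\tau$, then $|g|_t\leq(t/\tau)|g|_\tau$. Hence \eqref{eq:coef} follows from \eqref{eq:excess} and \eqref{eq:adj}: sum the constant coefficient over radii below $t$, and the other coefficients over radii in $[t,r]$. It remains to prove \eqref{eq:excess}.

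\step{Step 2: Selection of scales.}
If \eqref{eq:excess} fails, there is a sequence of configurations, gauges and radii $r$ such that
\[
 \Theta=E(r)/\omega(r)\to\infty,\qquad E\leq2\Theta\omega\quad\text{on }[r,\rho].
\]
By \eqref{eq:adj}, $r/\rho\to0$. Put $g=g^r$ and $\eps=\Theta\omega(r)$. For fixed $\vartheta\in(0,1)$, \eqref{eq:adj} eventually gives
\[
 |g|_r\leq C_\vartheta+C\Theta\int_0^\vartheta\omega_*(\tau)\frac{d\tau}\tau .
\]
Hence $|g|_r/\Theta\to0$. Along a subsequence, the hypotheses of Lemma \ref{lem:blowup}(ii) hold for some half-space $\HH=\{x\cdot\nu>0\}$.

\step{Step 3: Compactness.}
Fix $T\geq1$. We apply Lemma \ref{lem:compare}, with the operator $\cL_{Tr}$, to $u(Tr\,\cdot)/(\eps\Phi(r))$ and $\overline U_{P,g}(Tr\,\cdot)/(\eps\Phi(r))$. We may take $\mu\leq C_T\omega(r)$ and, by Lemma \ref{lem:model}(i), $\kappa\leq C_T|g|_r/\eps$. So $\mu\to0$ and $\mu\kappa\leq C_T|g|_r/\Theta\to0$. The terms containing $f$ and $F$ also tend to zero, and $\|\widetilde w(T\,\cdot)\|_*\leq CT^K$.

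Thus $\widetilde w(T\,\cdot)=v+o(1)$ in $L^1(B_1)$, where $\|v\|_{H^s}\leq CT^K+o(1)$ and $v$ vanishes below the rescaled graph. By Rellich's theorem, a subsequence of $\widetilde w$ converges in $L^1_{\rm loc}$ to some $w$. Inequality \eqref{eq:hardy}, applied to the limit of $v$, gives
\[
 \int_{B_1\cap\HH}|w(Tx)|^2(x\cdot\nu)^{-2s}\,dx\leq CT^{2K}.
\]
So $w$ has boundary order $s+\frac12$.

\step{Step 4: The contradiction.}
By Lemmas \ref{lem:blowup} and \ref{lem:liouville}, $w=\Pi(x)(x\cdot\nu)_+^s$. Since $\Phi(Tr)/\Phi(r)\to T^s$, estimate \eqref{eq:growth} gives $\fint_{B_T}|w|\leq CT^{N+s}\ln(2T)$. Hence $\deg\Pi\leq N$. Let $g'$ be the data given by Lemma \ref{lem:model}(iii) at scale $r$. The competitor $g+\eps g'$ shows that $E(r)=o(\eps)$, whereas $E(r)=\eps$.
\end{proof}

By \eqref{eq:excess} and \eqref{eq:coef}, $u(t\,\cdot)/\Phi(t)\to c\,(x\cdot\nu(0))_+^s$ in $L^1(B_1)$ as $t\downarrow0$. Thus $c$ does not depend on $P$ or on the coordinates.

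\subsection{The boundary trace and the quotient}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:quotient} and of Theorem \ref{thm:higher}(i)--(ii)}]
\leavevmode
\step{Step 1: Interior balls.}
For $z\in\partial\Omega$, choose coordinates with $z=0$ and $\nu(z)=e_n$, and write the boundary locally as the graph of $\varphi$. For Theorem \ref{thm:quotient} take $P=0$. For Theorem \ref{thm:higher} take $\omega(t)=t^\beta$ and $N>\beta$, and let $P$ be the Taylor polynomial of $\varphi$ of degree $\lfloor\beta\rfloor+1$. Fix a small $\rho$, multiply $\omega$ by a large constant, and normalize $\cA$ to be a small constant. Then Proposition \ref{prop:main} applies uniformly in $z$. It defines $c(z)$, and $|c(z)|\leq C$.

Let $B(z,t)=B_{t/8}(z+t\nu(z))$. For small $t$, the concentric ball of twice the radius lies in $\Omega\cap\{d>0\}$. We apply Lemma \ref{lem:interior} to a fixed multiple of
\[
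 (u-\overline U_{P,g^t})(te_n+t\,\cdot/8)\big/(\omega(t)\Phi(t)),
\]
with the gauge $\omega(t\,\cdot)/\omega(t)$. Its hypotheses follow from Lemma \ref{lem:blowup}(i), the definition of $[f]_\omega$, and the bound $\Phi(t)\leq C\tau^{-2s}\Phi(t\tau)$ for $\tau\leq2$, which is a consequence of \eqref{eq:asym}. In $B(z,t)$ we obtain
\begin{equation}\label{eq:pieces}
 u=U_{P,g^t}+\sum_{\tau=t,t/2,\dots}e_\tau,\qquad|\nabla^le_\tau|\leq C\Phi(t)\tau^{-l}\omega(\tau)\quad(l\leq2).
\end{equation}

\step{Step 2: Proof of Theorem \ref{thm:quotient}.}
The function $\omega^\sharp$ is concave, and $t+\omega(t)\leq C\omega^\sharp(t)$. By \eqref{eq:coef} with $g=0$ and $r=\rho$, we have $|g^t-c(z)\one|_t\leq C\omega^\sharp(t)$. Almost everywhere, $\nabla\delta$ is the normal at a nearest boundary point. Hence $|\delta-x_n|+t|\nabla\delta-e_n|\leq Ct\omega(t)$ in $B(z,t)$. Since $U_{0,\one}=\Phi(x_n)$, the function $e=U_{0,g^t}-c(z)\Phi(\delta)$ satisfies $|e|+t|\nabla e|\leq C\Phi(t)\omega^\sharp(t)$ there.

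Divide \eqref{eq:pieces} by $\Phi(\delta)$. For $x,y\in B(z,t)$ and $h=|x-y|$, we get
\begin{equation}\label{eq:patch}
\begin{gathered}
 |q(x)-c(z)|\leq C\omega^\sharp(t),\\
 |q(x)-q(y)|\leq C\frac ht\omega^\sharp(t)+C\sum_\tau\min\Big\{1,\frac h\tau\Big\}\omega(\tau)\leq C\omega^\sharp(h).
\end{gathered}
\end{equation}
For nearby $z,z'$ and $t=16|z-z'|$, the balls $B(z,t)$ and $B(z',t)$ intersect. Hence $|c(z)-c(z')|\leq C\omega^\sharp(|z-z'|)$.

Now let $x,y$ lie in a thin collar, with nearest boundary points $z,z'$. If $h<\delta(x)/8$, both points lie in $B(z,\delta(x))$ and \eqref{eq:patch} applies. Otherwise $\delta(x)$, $\delta(y)$ and $|z-z'|$ are at most $Ch$, and we compare $q(x)$, $c(z)$, $c(z')$ and $q(y)$ in turn. This proves (i). Part (ii) follows on multiplying by $\Phi(\delta)$.

\step{Step 3: Proof of Theorem \ref{thm:higher}(i).}
By \eqref{eq:adj}, the coefficient $\partial^\gamma g_j^t(0)$ varies by at most $Ct^{\beta-j-|\gamma|}$ on $[t,2t]$. Define $g$ by taking its limit as $t\to0$ if $j+|\gamma|<\beta$, and zero otherwise. Since $\beta$ is not an integer, $|g^t-g|_t\leq Ct^\beta$ and $|g|_\rho\leq C$. Thus \eqref{eq:pieces} holds with $g$ in place of $g^t$, after a change of $e_t$. We evaluate it at $te_n$, where $d=t$, and expand each $A_j(te_n)$ in powers of $t$. This gives (i).

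\step{Step 4: Proof of Theorem \ref{thm:higher}(ii).}
We may assume that $\beta<2$. By the inverse function theorem, the nearest point projection is $C^\beta$ in a closed collar, and so is $\nabla\delta$. The functions $\delta$ and $d$ have the same $2$-jet at $z$. Hence, in $B(z,t)$ and for $l\leq2$,
\[
 |\nabla^l(\delta-d)|\leq Ct^{1+\beta-l},\qquad|\nabla^l(\Phi(d)/\Phi(\delta)-1)|\leq Ct^{\beta-l}.
\]
Let $\ell_z$ be the first-order Taylor polynomial of $A_0+A_1d$ at $z$. By Step~3 and \eqref{eq:Phibounds}, in $B(z,t)$,
\[
 q=\ell_z-A_1\frac{R(d)}{\Phi(d)}+\sum_\tau q_\tau,\qquad|\nabla^lq_\tau|\leq C\tau^{\beta-l}\quad(l\leq2).
\]
By \eqref{eq:asym}, the $l$th derivatives of the middle term are at most $Ct^{1-l}/\ln(1/t)$. Therefore, for $x,y\in B(z,t)$,
\[
 |\nabla q(x)-\nabla\ell_z|\leq\frac C{\ln(1/t)},\qquad
 |\nabla q(x)-\nabla q(y)|\leq\frac{Ch}{t\ln(1/t)}+Ch^{\beta-1}\leq\frac C{\ln(1/h)} .
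\]
The argument following \eqref{eq:patch}, applied to $\nabla q$, completes the proof.
\end{proof}

\section{Sharpness and the converse}\label{sec:sharp}

\subsection{Restrictions imposed by the data and by the operator}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:data}}]
For large $N$, the function $\omega(t)=t^\alpha+t^\gamma\Phi(t)$ is a gauge and $[f]_\omega<\infty$. By \eqref{eq:asym}, $\omega^\sharp\leq C\omega$ near zero, so Theorem \ref{thm:quotient} gives the modulus.

For optimality we use interior bumps, as in \cite[Section~5.2]{CCH2}. Let $x_r=z+r\nu(z)$, and take $\eta\in C_c^\infty(B_{1/8})$ with $\eta(0)=1$. The function $u_r=r^\gamma\lambda_r\eta((\cdot-x_r)/r)$ has the right-hand side $r^\gamma(\cL_r\eta)((\cdot-x_r)/r)$. This is bounded in $L^p$, respectively $C^\gamma$, uniformly in $r$. The quotient of $u_r$ vanishes at $z$ and is comparable to $r^\gamma\Phi(r)$ at $x_r$.
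\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:higher}(iii)}]
Take $K\geq k$, and let $d$ be the signed distance to $\partial\Omega$. For $i=0,1$, solve \eqref{eq:transport} near $\partial\Omega$ with the boundary values $A_i=1$ and $A_j=0$ for $j\neq i$. Let $u_i$ be $\sum_jA_j\Phi_j(d)$ times a cutoff equal to one near $\partial\Omega$. As in Step~1 of Lemma \ref{lem:compare}, $u_i\in\cH$. By Lemma \ref{lem:wave} and the smoothness of the kernel away from the origin, $\cL u_i\in C^k(\overline\Omega)$.

We have $u_0=\Phi(\delta)(1+O(\delta))$ and $u_1=\Phi_1(\delta)+O(\delta^2\Phi(\delta))$. By \eqref{eq:asym},
\[
 \frac{u_1}{u_0}(z+t\nu(z))=t-\frac{m+o(1)}{2(s+1)}\,\frac t{\ln(1/t)} .
\]
Suppose that $u_0/W$ and $u_1/W$ both had the stated regularity near $z$. Since $u_0/W\asymp1$ there, so would their ratio. It would then be affine in $t$ up to an error $o(t/\ln(1/t))$, which is false.
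\end{proof}

\subsection{Linearization with respect to the boundary}

We use the description of $\Lambda^\beta$ by polynomial approximation \cite{Camp,Krantz}. Fix an integer $k\geq\lfloor\beta\rfloor$. A bounded function $v$ is locally in $\Lambda^\beta$ if and only if, locally,
\[
 \inf_{\deg Q\leq k}\|v-Q\|_{L^\infty(B_t(y))}\leq Ct^\beta .
\]
This constant and $\|v\|_{L^\infty}$ on a ball control the $\Lambda^\beta$ norm on the ball of half the radius.

In the setting of Theorem \ref{thm:converse}, choose a small $R_0\leq1$ with $|\nabla\varphi|\leq1/2$ on $B'_{2R_0}$. We write $c(x')$ for $c(x',\varphi(x'))$, and treat two cases together.
\begin{enumerate}
\item[(A)] $\partial\Omega\in C^{1,\alpha}$, where we may assume $0<\alpha<\min\{1,\beta\}$. We fix an integer $k>\beta+1$.
\item[(B)] $\beta<1$ and $q$ is $C^\beta$ near $0$. We put $\alpha=0$ and $k=1$.
\end{enumerate}
Take $N>k$ and define
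\[
 \cB(x',r)=r^{-1}\inf_{\deg P\leq k}\|\varphi-P\|_{L^\infty(B_r'(x'))}.
\]
Then $\cB\leq Cr^\alpha$, and $\cB\to0$ uniformly as $r\to0$. In both cases $|u|\leq C\Phi(\delta)$ near $0$; in case (A) this is Theorem \ref{thm:quotient}. After multiplying $u$ by a constant, we may therefore assume that $[f]_\beta\leq1$, and that $\|u(z+\rho\,\cdot)\|_*\leq\Phi(\rho)$ for small $\rho$ and all $z$ on the graph over $B'_{2R_0}$.

\begin{lemma}\label{lem:linear}
Consider sequences $x_*'\in B_{R_0}'$, $r\to0$ and $\eps\to0$ with $\eps\geq r^\beta$, and put $\rho=r\eps^{-1/N}$. Suppose that
\begin{equation}\label{eq:peak}
 \cB(y',t)\leq C\eps\max\{(t/r)^\alpha,(t/r)^\beta\}\qquad\text{for }|y'-x_*'|\leq8\rho,\ t\leq8\rho .
\end{equation}
\begin{enumerate}
\item[\textup{(i)}] In case \textup{(A)}, $\inf_{\deg Q\leq N}\|c-Q\|_{L^\infty(B_r'(x_*'))}=O(\eps)$.
\item[\textup{(ii)}] If $c\in\Lambda^\beta(B'_{2R_0})$, $\inf_{B'_{2R_0}}|c|>0$ and $r^\beta=o(\eps)$, then $\cB(x_*',r)=o(\eps)$.
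\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: The rescaled boundary.}
It suffices to prove the assertions along a subsequence of any given subsequence. Note that $\rho\leq r^{1-\beta/N}\to0$ and $\eps=(r/\rho)^N$. Translate $(x_*',\varphi(x_*'))$ to the origin. Let $P$ attain the infimum in $\cB(0,r)$, and set $\widetilde\psi=(\varphi-P)(r\,\cdot)/(\eps r)$. By \eqref{eq:peak} and comparison of best polynomials at dyadic radii,
\begin{equation}\label{eq:psi0}
 \|\widetilde\psi\|_{L^\infty(B_T')}\leq CT^{\max\{k,1+\beta\}},\qquad1\leq T\leq8\rho/r .
\end{equation}
In case (B), $\widetilde\psi$ is locally bounded in $\Lambda^1$, hence equicontinuous. In case (A), the description of $\Lambda^{1+\alpha}$, rescaled to $B_T'$, gives
\begin{equation}\label{eq:psi1}
 [\nabla\widetilde\psi]_{C^\alpha(B_T')}\leq CT^{k-1-\alpha},\qquad1\leq T\leq4\rho/r .
\end{equation}
We correct $P$ so that $\widetilde\psi(0)=0$, and in case (A) also $\nabla\widetilde\psi(0)=0$. This preserves the bounds.

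Passing to a subsequence, $\widetilde\psi\to\psi$ locally uniformly, and in $C^1_{\rm loc}$ in case (A). We may also assume that $c(0)\to c_0$, and that the epigraphs of $\varphi(r\,\cdot)/r$ and $P(r\,\cdot)/r$ converge to $\HH=\{x\cdot\nu>0\}$. Let $\pi x\in\R^{n-1}$ consist of the first $n-1$ coordinates of the orthogonal projection of $x$ onto $\partial\HH$.

For (ii) it is enough to show that $\psi$ is a polynomial, since its degree is then at most $k$ by \eqref{eq:psi0}.

\step{Step 2: Tangent models in case (A).}
Fix $T\geq1$. For $|y'|\leq T$, let $\widetilde\ell$ and $\ell$ be the first-order Taylor polynomials of $\widetilde\psi$ and $\psi$ at $y'$. The graph of $P'=P+\eps r\widetilde\ell(\cdot/r)$ is tangent to $\partial\Omega$ at $z=(ry',\varphi(ry'))$. Put
\[
 \omega(t)=C_1T^k\eps\max\{(t/r)^\alpha,(t/r)^k\}+\eps(t/r)^N ,
\]
with $C_1$ large. By \eqref{eq:psi1} and $\eps\geq r^\beta$, we eventually have
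\[
 \|\nabla(\varphi-P')\|_{L^\infty(B_t'(ry'))}+t^\beta\leq\omega(t)\qquad\text{for }t\leq\rho .
\]
Since $\eps(\rho/r)^k\to0$, we also have $(t/\rho)^N\leq\omega(t)\leq2(t/\rho)^\alpha$ for $t\leq\rho$. For the same reason, $\nabla P'-\nabla\varphi(0)\to0$ uniformly on $B'_{2\rho}$. Hence $P'$ is eventually $\rho$-admissible in coordinates centered at $z$. Proposition \ref{prop:main} therefore applies at $z$, with constants independent of $T$.

First take $y'=0$ and $T=1$, so that $P'=P$, and let $g=g^r$. Then \eqref{eq:growth} holds and $|g_0(0)-c(0)|\leq C\eps$. By Lemma \ref{lem:blowup}(i), $|g|_\rho\leq C\ln(2\rho/r)$. Thus $|g-c_0\one|_r\to0$.

We keep this $g$ and return to a general $y'$. We claim that, uniformly for $|y'|\leq T$,
\begin{equation}\label{eq:variation}
 \frac{(U_{P',g}-U_{P,g})(rx)}{\eps\Phi(r)}\longrightarrow-sc_0\nu_n\,\ell(\pi x)\,(x\cdot\nu)_+^{s-1}\qquad\text{in }L^1_{\rm loc}.
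\end{equation}
To see this, differentiate \eqref{eq:scale}, with $t=r$, along the segment from $P$ to $P'$. The rescaled polynomials tend to a linear one, and the rescaled data tend to $c_0\one$. For affine graphs and these data, the amplitudes are $c_0,0,0,\dots$, whatever the graph. So the variation of the amplitudes is $o(\eps)$. The variation of $\widetilde d$ is $-\eps\nu_n\ell(\pi x)+o(\eps)$, as one checks for affine graphs. Finally, the derivatives $(\Phi_j^r)'$ converge in $(0,\infty)$ and are uniformly integrable near zero, by \eqref{eq:Phir}. This proves \eqref{eq:variation}.

By \eqref{eq:growth} and \eqref{eq:variation}, eventually $\fint_{B_r(z)}|u-U_{P',g}|\leq CT^M\eps\Phi(r)$, with $M$ fixed. By Lemma \ref{lem:model}(i), the data that Proposition \ref{prop:main} provides at $z$ and scale $r$ differ from $g$ by at most $CT^M\eps$, in the norm $|\cdot|_r$ centered at $ry'$. Put $\widetilde b(y')=(c-g_0)(ry')/\eps$. Then \eqref{eq:excess} and \eqref{eq:coef} give $|\widetilde b(y')|\leq CT^M$ and
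\begin{equation}\label{eq:small}
 \fint_{B_{tr}(z)}\big|u-U_{P',g}-\eps\widetilde b(y')U_{P',\one}\big|\leq CT^M\eps\,\Phi(tr)\,t^\alpha,\qquad0<t\leq1 .
\end{equation}
The bound for $\widetilde b$ with $T=1$ proves (i).

\step{Step 3: Part (ii) in case (A).}
On each $B_T'$, the bounded function $\widetilde b$ is within $C(Tr)^\beta/\eps=o(1)$ of a polynomial of degree at most $N$. So a subsequence converges locally uniformly to a polynomial $b$. Let $w$ be a limit from Lemma \ref{lem:blowup}(ii), and let $y\in\partial\HH$ satisfy $\pi y=y'$. By \eqref{eq:variation}, \eqref{eq:small} and lower semicontinuity, the measure
\[
 w+sc_0\nu_n\,\ell(\pi x)(x\cdot\nu)_+^{s-1}-b(y')(x\cdot\nu)_+^s
\]
has total variation at most $CT^Mt^{n+s+\alpha}$ in $B_t(y)$. By \eqref{eq:psi1}, this remains true, with a larger $M$, if we replace $\ell(\pi x)$ by $\psi(\pi x)$ and $b(y')$ by $b(\pi x)$. The resulting measure does not depend on $y$. Covering a strip by such balls shows that it has boundary order $s+1+\alpha$. Since $c_0\nu_n\neq0$, Lemma \ref{lem:liouville}(ii) shows that $\psi$ is a polynomial.

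\step{Step 4: Part (ii) in case (B).}
Here $P$ is linear. Take $g=c(0)\one$, so that $U_{P,g}=c(0)\Phi(d)$. Let $\bar\delta$ be the signed distance to $\partial\Omega$. For $r\leq t\leq\rho$, the hypothesis on $q$ and \eqref{eq:psi0} give, in $B_t$,
\[
 |u-c(0)\Phi(\bar\delta)|\leq Ct^\beta\Phi(t),\qquad|\bar\delta-d|\leq\eta:=C\eps r(t/r)^{1+\beta}\leq t .
\]
Integrating $\Phi(d+\eta)-\Phi(d-\eta)$ along the normal to the graph of $P$, we obtain
\begin{equation}\label{eq:strip}
 \int_{B_t\cap\{|d|<\tau\}}|\Phi(\bar\delta)-\Phi(d)|\leq Ct^{n-1}\eta\,\Phi(\tau+\eta).
\end{equation}
Taking $\tau=t$ gives \eqref{eq:growth}.

A boundary point $ry$ satisfies $d(ry)=\eps r(\nu_n+o(1))\widetilde\psi(y')$. Let $x\in\HH$. Then $\bar\delta(rx)\geq d(rx)-d(ry)$ if $ry$ is a nearest boundary point to $rx$. The opposite inequality holds if $ry$ lies on the line through $rx$ normal to the graph of $P$. In both cases $y'\to\pi x$. Hence
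\[
 (\bar\delta-d)(rx)/(\eps r)\to-\nu_n\psi(\pi x)\qquad\text{locally uniformly in }\HH .
\]
Together with \eqref{eq:strip} and $r^\beta=o(\eps)$, this shows that
\[
 \widetilde w\to-sc_0\nu_n\,\psi(\pi x)(x\cdot\nu)_+^{s-1}\qquad\text{in }L^1_{\rm loc}(\R^n).
\]
By Lemma \ref{lem:blowup}(ii) and Lemma \ref{lem:liouville}(ii) with $b=0$, $\psi$ is a polynomial.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:converse}}]
\leavevmode
\step{Step 1: From the boundary to the trace.}
If $\varphi\in\Lambda^{1+\beta}(B'_{2R_0})$, then \eqref{eq:peak} holds with $\eps=r^\beta$ for all sequences $x_*'$ and $r\to0$. By Lemma \ref{lem:linear}(i), $c\in\Lambda^\beta$ near $0$.

\step{Step 2: From the trace or the quotient to the boundary.}
Decrease $R_0$ so that, on $B'_{2R_0}$, $c\in\Lambda^\beta$ and $\inf|c|>0$. Put $\varrho(x')=R_0-|x'|$. For $\vartheta\in(0,1)$, set
\[
 W_\vartheta(t)=t^\alpha\max\{t,\vartheta\}^{\beta-\alpha},\qquad
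 S_\vartheta=\sup_{x'\in B_{R_0}',\ r\leq\varrho(x')}\frac{\cB(x',r)}{W_\vartheta(r/\varrho(x'))} .
\]
Each $S_\vartheta$ is finite, because $\cB\leq Cr^\alpha$. If $S_\vartheta$ stays bounded as $\vartheta\downarrow0$, then $\cB(x',r)\leq C(r/\varrho(x'))^\beta$, and $\varphi\in\Lambda^{1+\beta}$ near $0$, as required.

Suppose instead that $S_\vartheta\to\infty$. Choose $x_*'$ and $r$ such that, with $\varrho=\varrho(x_*')$,
\[
 \eps:=\cB(x_*',r)\geq\tfrac12S_\vartheta W_\vartheta(r/\varrho)\geq\tfrac12S_\vartheta(r/\varrho)^\beta .
\]
Then $r/\varrho\to0$, $\eps\to0$ and $r^\beta=o(\eps)$. The scale $\rho=r\eps^{-1/N}$ satisfies $\rho/\varrho\leq(r/\varrho)^{1-\beta/N}\to0$, so $\varrho(y')\asymp\varrho$ for $|y'-x_*'|\leq8\rho$. Moreover,
\[
 W_\vartheta(\lambda t)\leq\max\{\lambda^\alpha,\lambda^\beta\}W_\vartheta(t)\qquad\text{for all }\lambda>0 .
\]
The definition of $S_\vartheta$ therefore gives \eqref{eq:peak}. Lemma \ref{lem:linear}(ii) now yields $\eps=o(\eps)$, a contradiction. Case (A) gives the remaining implication in part (i), and case (B) gives part (ii).
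\end{proof}

\end{document}
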